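\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}[1]{\widetilde{#1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\title{Maxwell's problem on point charges\\
with arbitrary positions and random strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the number of non-degenerate equilibria of $n$ point charges
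placed arbitrarily in $\RR^3$. If strengths of any signs and sizes are
perturbed at random by a relative amount $\sigma$, this number is
$O(n\log^3(n/\sigma))$ with high probability. Maxwell's bound $(n-1)^2$
holds for all but a proportion $\exp(-cn^{1/3})$ of the strengths when
$n$ is large. For independent centered Gaussian strengths the expected
number is $O(n)$, which is optimal. All bounds are uniform in the
positions and have analogues in every dimension.
\end{abstract}

\section{Introduction}\label{sec:1}

How many equilibrium points can the electrostatic field of $n$ point
charges in $\RR^3$ have? Maxwell \cite[\S 113]{Maxwell} proposed the
bound $(n-1)^2$, and the question was raised again by Morse--Cairns
\cite{M-C}. Gabrielov--Novikov--Shapiro \cite{G-N-S} formulated
Maxwell's bound as a conjecture on non-degenerate equilibria and
obtained a bound $2^{O(n^2)}$ from the theory of fewnomials. Zolotov
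\cite{Zolotov} reduced it to $2^{O(n)}$, and
Edelsbrunner--Fillmore--Oliveira \cite{E-F-O} to $O(n^32^n)$. The factor
$2^n$ appears because the equations contain $n$ square roots, and
B\'ezout's theorem counts the solutions for all choices of their signs.
As far as we know, no subexponential bound is available for general
positions of the charges. In this paper we prove an almost linear
bound, valid for \emph{every} configuration of positions and for all
strengths outside a set of very small measure. We also determine the
order of growth in the Gaussian version of the problem. We do not
settle the worst case, in which the strengths too are chosen
adversarially.

To state the results, fix integers $d\geq 1$ and $k\geq 2$. Throughout,
$C$ and $c$ denote positive constants which depend only on $d$ and $k$
and may change from line to line. Let
$P=\{p_1,\ldots,p_n\}\subset\RR^d$ be any set of $n\geq 2$ distinct
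points, called the charges. For strengths
$q=(q_1,\ldots,q_n)\in\RR^n$ consider the vector field
\begin{equation}
F_q(x)=\sum_{j=1}^n q_jK_j(x),\qquad
K_j(x)=\frac{x-p_j}{|x-p_j|^k}
\end{equation}
on $\RR^d\setminus P$. Coulomb's law is the case $d=k=3$. An
equilibrium is a zero of $F_q$. It is non-degenerate if the Jacobian
matrix of $F_q$ is invertible there. We denote by $N(q)$ the number of
non-degenerate equilibria. If $P$ spans $\RR^d$ affinely, then for
almost every $q$ there are no other equilibria (see
Section~\ref{sec:3}). Our main theorem is the following.

\begin{theorem}\label{TH1}
Let $a_1,\ldots,a_n$ be non-zero real numbers and let $\phi\geq 1$. Let
$\xi_1,\ldots,\xi_n$ be independent random variables with values in
$[-1,1]$ and with densities bounded by $\phi$, and set $q_j=a_j\xi_j$.
Then for every $L\geq\log(n\phi)$ we have
\begin{equation}
\Prob\{N(q)>C\,n\,L^d\}\leq e^{-L}.
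\end{equation}
In particular $\Ex\,N(q)\leq C\,n\log^d(n\phi)$.
\end{theorem}

The constant does not depend on $P$ or on the $a_j$. Thus the charges
may cluster at any number of scales, may be nearly collinear or
coplanar, and may have very different sizes. For positive strengths we
have $N(q)\geq n-1$ almost surely (Example~\ref{EX}). So in that case
the bound on the expectation is optimal for every $P$, up to the
logarithmic factor. Taking the $\xi_j$ uniform on $[-1,1]$, $[0,1]$ or
$[1-\sigma,1]$, we obtain:

\begin{corollary}\label{COR}
\begin{enumerate}
\item If $M\geq Cn\log^dn$, the proportion of the vectors $q$ in
$[-1,1]^n$, or in $[0,1]^n$, such that $N(q)>M$ is at most
$\exp(-c(M/n)^{1/d})$.
\item For every $q\in(\RR\setminus\{0\})^n$ and $0<\sigma<1$ there
exists $q'$ such that $1-\sigma\leq q_j'/q_j\leq 1$ for all $j$ and
$N(q')\leq Cn\log^d(n/\sigma)$.
\end{enumerate}
\end{corollary}

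For Coulomb's law and large $n$, the strengths violating Maxwell's bound
therefore form a proportion at most $\exp(-cn^{1/3})$. Any violation
can be removed by a relative change of that size in the strengths,
without moving the charges. For centered Gaussian strengths the
logarithm disappears.

\begin{theorem}\label{TH2}
If $q_1,\ldots,q_n$ are independent centered Gaussian variables with
arbitrary positive variances, then $\Ex\,N(q)\leq Cn$. The order $n$
cannot be improved.
\end{theorem}

For the proofs we cover $\RR^d\setminus P$ by $O(n)$ spherical shells,
on each of which the field has a rapidly convergent expansion. This
idea comes from the fast multipole method \cite{G-R} and from the
decompositions of point sets in \cite{C-K} and \cite{H-M}. The main
step is Proposition~\ref{prp:compare}: truncating the expansion is very
unlikely to lose an equilibrium, however degenerate $P$ may be.
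Counting through polynomial approximation goes back to Yomdin
\cite{Yomdin}. It is used for random polynomials in \cite{D-L} and for
coarse B\'ezout theorems in \cite{B-etal}. The model in
Theorem~\ref{TH1} is that of smoothed analysis (\cite{S-T},
\cite{B-V}). For Theorem~\ref{TH2} we use the geometric form of the
Kac--Rice formula, as in Edelman--Kostlan \cite{E-K}.

\section{Preliminary definitions and results}\label{sec:2}

Here we collect the facts from real algebraic geometry and probability
that we need, and then construct the covering by shells.

\begin{definition}
Let $\Omega\subset\RR^d$ be open and $g\colon\Omega\to\RR^d$ smooth. For
$y\in\RR^d$ we denote by $\nu_g(y)$ the number of points $x\in\Omega$
such that $g(x)=y$ and $\det Dg(x)\neq 0$.
\end{definition}

The area formula states that
\begin{equation}\label{area}
\int_\Omega|\det Dg|\,dx=\int_{\RR^d}\nu_g(y)\,dy.
\end{equation}

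\begin{lemma}\label{lem:bezout}
Let $z_1,\ldots,z_h\in\RR^d\setminus\Omega$. Assume that each component
of $g$ is a quotient of two polynomials of degree at most $D$ in $x$ and
$|x-z_1|,\ldots,|x-z_h|$, whose denominator does not vanish on $\Omega$.
Then $\nu_g\leq 2^hD^d$, and hence
\begin{equation}
\int_\Omega|\det Dg|\,dx\leq 2^hD^d\,\Vol(g(\Omega)).
\end{equation}
\end{lemma}

\begin{proof}
Introduce variables $u_i$ with the equations $u_i^2=|x-z_i|^2$, and
clear the denominators in $g=y$. Since $u_i=|x-z_i|\neq 0$, each point
counted by $\nu_g(y)$ gives a non-singular solution of these $d+h$
equations in $d+h$ unknowns. Apply B\'ezout's theorem and \eqref{area}.
\end{proof}

\begin{proposition}[Wongkew \cite{Wongkew}]\label{prp:tube}
Let $Q$ be a non-zero polynomial of degree at most $D$ on $\RR^d$, and
let $0<\delta\leq R$. The points of a ball of radius $R$ at distance at
most $\delta$ from $\{Q=0\}$ form a set of volume at most
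$CD^d\delta R^{d-1}$.
\end{proposition}

We say that a semi-algebraic set has complexity at most $M$, where
$M\geq 2$, if it is defined by a first-order formula in at most $C$
variables involving at most $M$ polynomials of degree at most $M$. By
effective quantifier elimination (\cite[Chapters 11 and 14]{B-P-R}),
such a set is a Boolean combination of sign conditions on at most $M^C$
polynomials of degree at most $M^C$.

\begin{lemma}\label{lem:stable}
Let $g\colon\Omega\to\RR^d$ be a smooth map with $|g|\leq R$ whose graph
is semi-algebraic of complexity at most $M$. Let
$f\colon\Omega\to\RR^d$ be any smooth map with $|f-g|\leq\delta$, where
$0<\delta\leq R$. Then
\begin{equation}
\Vol\{y\in\RR^d \mid \nu_f(y)<\nu_g(y)\}\leq M^C\delta R^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_1$ be the set of critical values of $g$. Let $Z_2$ be the set of
limits of sequences $g(x_t)$ such that $x_t$ leaves every compact subset
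of $\Omega$. Both are described in terms of the graph of $g$ by fixed
first-order formulas, so they have complexity at most $CM$. By Sard's
theorem $\dim Z_1<d$. If we identify the source $\RR^d$
semi-algebraically with an open ball, then $Z_2$ is the projection of
$\overline\Gamma\setminus\Gamma$, where $\Gamma$ is the graph of $g$.
Hence $\dim Z_2<d$ by \cite[Section 2.8]{B-C-R}.

Describe $Z_1\cup Z_2$ without quantifiers, and let $Q$ be the product
of the non-zero polynomials which occur. Then $\deg Q\leq M^C$. Since
$Z_1\cup Z_2$ has empty interior, it lies in $\{Q=0\}$. Over
$\{Q\neq 0\}$ the map $g$ is a proper local diffeomorphism, hence a
finite covering, possibly with empty fibers.

Let $y$ be a regular value of $f$ at distance more than $\delta$ from
$\{Q=0\}$, and let $B$ be the closed ball of radius $\delta$ about $y$.
Then $g$ has $\nu_g(y)$ continuous inverse branches
$\psi\colon B\to\Omega$ with disjoint images. For each of them the map
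\[
z\longmapsto y+g(\psi(z))-f(\psi(z))
\]
sends $B$ into itself. By Brouwer's theorem it has a fixed point $z$,
and then $f(\psi(z))=y$. Thus $\nu_f(y)\geq\nu_g(y)$. Since
$\nu_g(y)=0$ for $|y|>R$, the assertion follows from Sard's theorem and
Proposition~\ref{prp:tube}.
\end{proof}

Next let $x\mapsto V(x)$, $x\in\Omega$, be a smooth family of
$d$-dimensional linear subspaces of $\RR^n$. Denote by $\pi^\perp$ the
orthogonal projection onto $V(x)^\perp$. If $s$ is a smooth section of
$V$ and $t\in\RR^d$, the vector $\pi^\perp\partial_ts$ at $x$ depends
only on $t$ and $s(x)$. Hence the quadratic form
\begin{equation}
\gamma_x(t)=\sum_{i=1}^d|\pi^\perp\partial_tv_i(x)|^2
\end{equation}
does not depend on the local orthonormal frame $v_1,\ldots,v_d$ of $V$.

\begin{lemma}\label{lem:KR}
Let $\zeta$ be a standard Gaussian vector in $\RR^n$ and
$A\subset\Omega$ a Borel set. If $\eta_x$ is a continuous family of
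quadratic forms with $\gamma_x\leq\eta_x$ on $A$, then
\begin{equation}
\Ex\,\#\{x\in A\mid\zeta\perp V(x)\}\leq C\int_A\sqrt{\det\eta_x}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The assertion is local, so we may fix a frame. We count the zeros of
$f=(\langle\zeta,v_i\rangle)_{i}$. For each $x$ the vector $f(x)$ is
standard Gaussian in $\RR^d$. By parametric transversality all zeros of
$f$ are almost surely non-degenerate. The Kac--Rice formula
(\cite[Theorem 6.2]{A-W}) therefore gives the expectation as
\[
(2\pi)^{-d/2}\int_A
\Ex\bigl(|\det Df(x)|\ \big|\ f(x)=0\bigr)\,dx.
\]
Given $f(x)=0$, the vector $\zeta$ is standard Gaussian in
$V(x)^\perp$. So $\partial_tf_i(x)$ is centered Gaussian with variance
at most $\gamma_x(t)$. If $\eta_x$ is definite, the entries of $Df(x)$
in an $\eta_x$-orthonormal basis have variance at most $1$. By
H\"older's inequality the integrand is then at most
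$C\sqrt{\det\eta_x}$. The semi-definite case follows by a limit.
\end{proof}

\begin{definition}\label{dfn:shell}
A shell is a set
\begin{equation}
S=\{x\in\RR^d\setminus P\mid a\leq|x-z|\leq b\}
\qquad(z\in\RR^d,\ 0\leq a<b\leq\infty)
\end{equation}
such that every charge $p_j$ satisfies $|p_j-z|\leq a/4$ or
$|p_j-z|\geq 4b$. We call $p_j$ inner in the first case and outer in the
second.
\end{definition}

\begin{proposition}\label{prp:cover}
The set $\RR^d\setminus P$ is covered by at most $Cn$ shells.
\end{proposition}

\begin{proof}
Number the charges so that each $p_i$ with $i\geq2$ is a farthest one
from $\{p_1,\ldots,p_{i-1}\}$. Let $\delta_i$ be its distance from that
set, and put $\delta_1=\infty$. The sequence $\delta_i$ is
non-increasing. For $r\in 2^{\ZZ}$ set $P_r=\{p_i\mid\delta_i\geq r\}$.
Distinct points of $P_r$ are at least $r$ apart, and every charge is at
distance less than $r$ from $P_r$.

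Call a pair $(p,r)$ with $p\in P_r$ crowded if another point of $P_r$
lies within $512r$ of $p$. In that case one of these two points belongs
to $P_r\setminus P_{1024r}$. A ball of radius $512r$ contains at most
$C$ points of $P_r$. So there are at most $C\,\#(P_r\setminus P_{1024r})$
crowded pairs with a given $r$. Each charge belongs to
$P_r\setminus P_{1024r}$ for at most ten values of $r$. Hence the total
number of crowded pairs is at most $Cn$.

We now define two kinds of shells. For each crowded pair $(p,r)$, cover
\[\{x\mid |x-p|\leq 65r,\ \dist(x,P)\geq 32r\}
\]
by at most $C$ balls of radius $r$ with centers in this set. They are
shells with $a=0$ and without inner charges.

If $(p,r)$ is not crowded, no charge has distance from $p$ in
$[r,511r]$. Indeed, a charge within $511r$ of $p$ is at distance less
than $r$ from a point of $P_r$, and that point must be $p$. Fix $p$ and
a maximal run of consecutive $r\in 2^{\ZZ}$ for which $p\in P_r$ and
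$(p,r)$ is not crowded. Let $r_-\geq 0$ and $r_+\leq\infty$ be its
infimum and supremum. No charge other than $p$ has distance from $p$ in
$[r_-,511r_+]$. Thus $z=p$, $a=32r_-$, $b=65r_+$ define a shell. The
number of runs for $p$ exceeds the number of crowded pairs $(p,r)$ by at
most one. So we have defined at most $Cn$ shells in all.

Finally let $x\notin P$. Choose $r\in2^{\ZZ}$ with
$32r\leq\dist(x,P)<64r$. There is $p\in P_r$ with $32r\leq|x-p|<65r$.
If $(p,r)$ is crowded, $x$ lies in a shell of the first kind, and
otherwise in one of the second kind.
\end{proof}

\section{Equilibria of charges with random strengths}\label{sec:3}

We keep the notation of the introduction. Set
\begin{equation}
X=\{x\in\RR^d\setminus P\mid
x-p_1,\ldots,x-p_n\text{ span }\RR^d\}.
\end{equation}
On $X\times\RR^n$ the map $(x,q)\mapsto F_q(x)$ is a submersion. So for
almost every $q$ all equilibria in $X$ are non-degenerate.

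\begin{lemma}\label{lem:span}
It suffices to prove the upper bounds of Theorems~\ref{TH1} and
\ref{TH2} for the non-degenerate equilibria lying in $X$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the affine span of $P$. If $\Pi=\RR^d$, then
$X=\RR^d\setminus P$. If $\Pi$ is a hyperplane, then
$X=\RR^d\setminus\Pi$. If $\Pi$ has codimension at least two, no
equilibrium outside $\Pi$ is isolated, because of the rotations about
$\Pi$. So only the equilibria on $\Pi$ remain to be counted, and only
when $1\leq\dim\Pi<d$.

The field $F_q$ is tangent to $\Pi$. Hence a non-degenerate equilibrium
on $\Pi$ is a non-degenerate zero of $F_q|_\Pi$. To count these, apply
the bounds in the space $\Pi$, which $P$ spans affinely. In
Theorem~\ref{TH1} we use $L+1$ in place of $L$ for both parts and
enlarge $C$.
\end{proof}

Fix a shell $S$ with center $z$ and radii $a$, $b$. Set
$\rho_j(x)=|x-z|$ if $p_j$ is inner, and $\rho_j(x)=|p_j-z|$ if $p_j$ is
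outer. If an inner charge exists then $z\notin S$, so the $\rho_j$ are
positive and smooth near $S$. We write
\begin{equation}\label{factor}
K_j=(1+w_j)^{-k/2}\,\frac{x-p_j}{\rho_j^k},\qquad
w_j=\frac{|x-p_j|^2}{\rho_j^2}-1.
\end{equation}
By Definition~\ref{dfn:shell} we have $3/4\leq|x-p_j|/\rho_j\leq 5/4$ on
$S$, and so $|w_j|\leq 9/16$.

Let $T_m$ be the Taylor polynomial of degree $m\geq1$ of $(1+w)^{-k/2}$
at $w=0$. Define the truncated field by
\begin{equation}
\tl K_j=T_m(w_j)\,\frac{x-p_j}{\rho_j^k},\qquad
\tl F_q=\sum_{j=1}^nq_j\tl K_j.
\end{equation}
Cauchy's estimate on the circle $|w|=3/4$ shows that on $S$
\begin{equation}\label{relative}
\tl K_j=(1+e_j)K_j,\qquad |e_j|\leq\e:=C(3/4)^m,
\end{equation}
where the $e_j$ are scalar functions. We take $m$ so large that
$\e\leq 1/2$. The truncation does not change the direction of any
$K_j$, and this is what will make our estimates independent of $P$.

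The components of $\tl F_q$ are rational functions of degree at most
$Cm$ in $x$ and $|x-z|$. Their denominator is a power of $|x-z|$, which
is absent if there is no inner charge. By Lemma~\ref{lem:bezout} the
number $\tl N_S$ of non-degenerate zeros of $\tl F_q$ in $S\cap X$
satisfies
\begin{equation}\label{trunc}
\tl N_S\leq Cm^d\qquad\text{for every }q\in\RR^n.
\end{equation}
Let $N_S$ be the corresponding number for $F_q$.

\begin{proposition}\label{prp:compare}
Under the assumptions of Theorem~\ref{TH1} we have
\begin{equation}
\Prob\{N_S>\tl N_S\}\leq\phi^d(nm)^C\e.
\end{equation}
\end{proposition}

\begin{proof}
For $I\subset\{1,\ldots,n\}$ with $\#I=d$, set
$D_I(x)=|\det(a_iK_i(x))_{i\in I}|$. Order these sets $I$ once and for
all. Let $X_I$ consist of the $x\in S\cap X$ for which $I$ is the first
set maximizing $D_I(x)$. The $X_I$ form a partition of $S\cap X$, and
$D_I>0$ on $X_I$. Each $D_I^2$ is a rational function of $x$ of degree
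at most $C$. Hence $X_I$ and its interior $\Omega_I$ are semi-algebraic
of complexity at most $n^C$.

Fix $I$. Near $X_I$ and for $j\notin I$ write
\begin{equation}
a_jK_j=\sum_{i\in I}\alpha_{ji}\,a_iK_i,\qquad
a_j\tl K_j=\sum_{i\in I}\tl\alpha_{ji}\,a_i\tl K_i,\qquad
\beta_{ji}=\alpha_{ji}-\tl\alpha_{ji}.
\end{equation}
By \eqref{relative} we have
$\tl\alpha_{ji}=\alpha_{ji}(1+e_j)/(1+e_i)$. Cramer's rule and the
maximality of $D_I$ then give
\begin{equation}\label{bounds}
|\alpha_{ji}|\leq 1,\qquad|\tl\alpha_{ji}|\leq 3,\qquad
|\beta_{ji}|\leq 4\e\qquad\text{on }X_I.
\end{equation}

We condition on the variables $\xi_j$ with $j\notin I$. Define maps $G$
and $\tl G$ with values in $\RR^I\simeq\RR^d$ by
\begin{equation}
G_i=-\sum_{j\notin I}\xi_j\alpha_{ji},\qquad
\tl G_i=-\sum_{j\notin I}\xi_j\tl\alpha_{ji}\qquad(i\in I).
\end{equation}
Then $F_q=\sum_{i\in I}(\xi_i-G_i)\,a_iK_i$. So the non-degenerate zeros
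of $F_q$ in $X_I$ are the points where $G$ equals
$\xi_I=(\xi_i)_{i\in I}$ and $\det DG\neq 0$. The same relation holds
between $\tl F_q$ and $\tl G$. The set $X_I\setminus\Omega_I$ has
dimension less than $d$, so its images under $G$ and $\tl G$ have
measure zero. Almost surely it contains no zero of either field.

From now on we restrict $G$ and $\tl G$ to $\Omega_I$, and we write
$\nu=\nu_G$ and $\tl\nu=\nu_{\tl G}$. We shall prove that
\begin{equation}\label{goal}
\Vol\{y\mid\nu(y)>\tl\nu(y)\}\leq(nm)^C\e.
\end{equation}
Lemma~\ref{lem:stable} does not give this directly, because $G$ involves
$n$ square roots. We show instead that $\nu$ and $\tl\nu$ have almost
the same integral, and that $\nu$ is rarely smaller than $\tl\nu$.

For the first point, renumber so that $I=\{1,\ldots,d\}$. The difference
of the two Jacobian forms is
\[
\sum_{i=1}^d dG_1\wedge\cdots\wedge dG_{i-1}\wedge d(G_i-\tl G_i)
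\wedge d\tl G_{i+1}\wedge\cdots\wedge d\tl G_d.
\]
Expanding, we get at most $dn^d$ terms $dg_1\wedge\cdots\wedge dg_d$,
with coefficients in $[-1,1]$. In each term one of the $g_i$ is a
function $\beta_{ji}$, and the others are functions $\alpha_{ji}$ or
$\tl\alpha_{ji}$.

By Cramer's rule, such a map $g=(g_1,\ldots,g_d)$ is rational of degree
at most $Cm$ in $x$ and at most $2d+1$ distances. These are the
distances to $z$ (if there is an inner charge), to the $d$ charges
indexed by $I$, and to at most $d$ other charges. By \eqref{bounds} the
image of $g$ lies in a box of volume $C\e$. Lemma~\ref{lem:bezout} gives
$\int_{\Omega_I}|\det Dg|\leq Cm^d\e$. Summing and using \eqref{area},
we obtain
\begin{equation}\label{first}
\int\nu\leq\int\tl\nu+Cn^dm^d\e.
\end{equation}
The integrals are finite, since $\tl G$ is bounded and
$\tl\nu\leq Cm^d$ by \eqref{trunc}.

For the second point, note that $\tl G$ is rational of degree at most
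$Cm$ in $x$ and the single distance $|x-z|$. So its graph over
$\Omega_I$ has complexity at most $(nm)^C$. By \eqref{bounds} we have
$|\tl G|\leq 3\sqrt d\,n$ and $|G-\tl G|\leq 4\sqrt d\,n\e$.
Lemma~\ref{lem:stable}, with $g=\tl G$ and $f=G$, shows that
$\{\nu<\tl\nu\}$ has volume at most $(nm)^C\e$. As $\tl\nu\leq Cm^d$, it
follows that
\begin{equation}\label{second}
\int(\tl\nu-\nu)_+\leq(nm)^C\e.
\end{equation}

Now \eqref{first} and \eqref{second} give
\[
\int(\nu-\tl\nu)_+=\int(\nu-\tl\nu)+\int(\tl\nu-\nu)_+\leq(nm)^C\e.
\]
Since $\nu$ and $\tl\nu$ take integer values, this proves \eqref{goal}.

The conditional density of $\xi_I$ is at most $\phi^d$. Hence the
probability that $F_q$ has more non-degenerate zeros in $X_I$ than
$\tl F_q$ is at most $\phi^d(nm)^C\e$. Summing over the at most $n^d$
sets $I$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
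By Lemma~\ref{lem:span} we need only consider the number $N_X$ of
non-degenerate equilibria in $X$. Apply \eqref{trunc} and
Proposition~\ref{prp:compare} to each of the at most $Cn$ shells of
Proposition~\ref{prp:cover}. For all $m\geq C$ we obtain
\begin{equation}
\Prob\{N_X>Cnm^d\}\leq(nm\phi)^C(3/4)^m.
\end{equation}
Let $L\geq\log(n\phi)\geq\log 2$, and take $m=\lceil C'L\rceil$ with
$C'=C'(d,k)$ large. Then the right-hand side is at most $e^{-L}$. This
is the tail bound, and integrating it in $L$ gives the bound on the
expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Write $q_j=a_j\zeta_j$, where $a_j>0$ and $\zeta$ is a standard Gaussian
vector. By Lemma~\ref{lem:span} and Proposition~\ref{prp:cover}, it
suffices to show that $\Ex\,N_S\leq C$ for every shell $S$.

For $x\in X$ let $V(x)\subset\RR^n$ be the row space of the $d\times n$
matrix with columns $a_jK_j(x)$. Then $F_q(x)=0$ if and only if
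$\zeta\perp V(x)$. By \eqref{factor}, near $S\cap X$ we have
\begin{equation}
V(x)=H(x)V_0(x).
\end{equation}
Here $H$ is the diagonal matrix with entries $(1+w_j)^{-k/2}$, and
$V_0(x)$ is the row space of the matrix with columns
$a_j(x-p_j)/\rho_j^k$. We treat these two factors separately.

On $S$ the operator norms of $H$ and $H^{-1}$ are at most $C$. For
$t\in\RR^d$ we have $|\partial_tw_j|\leq C|t|/b$ if $p_j$ is outer, and
$|\partial_tw_j|\leq Ca|t|/|x-z|^2$ if $p_j$ is inner. Set
\begin{equation}
\Psi_1(x)=\frac{x-z}{b},\qquad\Psi_2(x)=\frac{a\,(x-z)}{|x-z|^2},
\end{equation}
with $\Psi_1=0$ if $b=\infty$ and $\Psi_2=0$ if $a=0$. Both maps send
$S$ into the unit ball. Since inversion is conformal, we have
$|\partial_t\Psi_2|=a|t|/|x-z|^2$, and so
\begin{equation}\label{dH}
\|\partial_tH\|\leq C(|\partial_t\Psi_1|+|\partial_t\Psi_2|).
\end{equation}

All the spaces $V_0(x)$ lie in one subspace $W\subset\RR^n$ of dimension
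at most $2d+2$. Namely, let $\ell$ range over the affine functions on
$\RR^d$. Then $W$ is spanned by the vectors $(a_j\ell(p_j))_j$ supported
on the inner indices, and the vectors
$(a_j\ell(p_j)|p_j-z|^{-k})_j$ supported on the outer indices.

Let $\Psi_0(x)$ be the orthogonal projection of $W$ onto $V_0(x)$,
written as a matrix in a fixed orthonormal basis of $W$. If $B(x)$ is
the matrix of the $d$ rows spanning $V_0(x)$ in this basis, then
$\Psi_0=B^{T}(BB^{T})^{-1}B$. So the entries of $\Psi_0$ are bounded by
$1$ and are rational of degree at most $C$ in $x$ and $|x-z|$. The
distance $|x-z|$ occurs only if there is an inner charge.

Let $x_0\in S\cap X$ and let $v\in V(x_0)$ be a unit vector. Then
\[
s(x)=H(x)\Psi_0(x)H(x_0)^{-1}v
\]
is a section of $V$ with $s(x_0)=v$. At $x_0$ it satisfies
$|\partial_ts|\leq C(\|\partial_tH\|+|\partial_t\Psi_0|)$. Together with
\eqref{dH} this gives
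\begin{equation}
\gamma_x(t)\leq C\,|\partial_t\Psi(x)|^2\quad\text{on }S\cap X,
\qquad\Psi=(\Psi_0,\Psi_1,\Psi_2).
\end{equation}
By Lemma~\ref{lem:KR} and the Cauchy--Binet formula,
\[
\Ex\,N_S\leq C\sum_J\int_{S\cap X}|\det D\Psi_J|\,dx,
\]
where $\Psi_J$ ranges over the maps formed by $d$ of the components of
$\Psi$. There are at most $C$ such maps. Each takes values in $[-1,1]^d$
and is rational of degree at most $C$ in $x$ and $|x-z|$. By
Lemma~\ref{lem:bezout}, applied on the interior of $S\cap X$, each
integral is at most $C$. This proves the upper bound. Its optimality is
shown in the following example.
\end{proof}

\begin{example}\label{EX}\normalfont
Let $P$ be arbitrary and let all $q_j$ be positive. Then every
equilibrium lies in the convex hull of $P$. In the directions normal to
the affine span $\Pi$, the Jacobian matrix there is the positive scalar
$\lambda=\sum_jq_j|x-p_j|^{-k}$. By transversality inside $\Pi$, all
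equilibria are therefore non-degenerate for almost every positive $q$.

The field points outward on a large sphere and on a small sphere about
each charge. So the indices of the equilibria add up to $1-n$, and
$N(q)\geq n-1$. For instance, for Coulomb's law and independent
strengths uniform on $[1,2]$, Theorem~\ref{TH1} gives
\begin{equation}
n-1\leq\Ex\,N(q)\leq Cn\log^3n
\end{equation}
for every configuration of $n$ points in $\RR^3$.

Next let the $q_j$ be independent standard Gaussian variables. Arrange
the charges in $\lfloor n/2\rfloor$ pairs at unit distance, with one
charge left over if $n$ is odd. With probability $1/2$ the two strengths
of a pair have the same sign. The field of that pair alone then has an
equilibrium between its two charges. The Jacobian matrix there has
eigenvalue $(1-k)\lambda$ along the segment and $\lambda$ across it,
where $\lambda\neq 0$ is the above sum taken over the pair. This
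equilibrium is non-degenerate, so it persists when the other charges are
far enough away. Moving the pairs and the remaining charge apart, we
obtain from Fatou's lemma
\begin{equation}
\liminf\Ex\,N(q)\geq\tfrac12\lfloor n/2\rfloor.
\end{equation}
Thus $\sup_P\Ex\,N(q)$ has order exactly $n$, as asserted in
Theorem~\ref{TH2}.
\end{example}

\end{document}
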